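\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\vv}{\mathfrak v}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Geodesic Orbit Property in Arbitrary Signature]
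{On the Geodesic Orbit Property for Nilmanifolds of Arbitrary Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian geodesic orbit nilmanifold is at most $2$--step nilpotent. Chen, Wolf and Zhang
bounded the step of a Lorentz geodesic orbit nilmanifold $(N\rtimes H)/H$ in two situations:
when the metric is nondegenerate on $[\n,\n]$, and when $H$ is completely reducible on $\n$.
The first situation has since been settled for metrics of index at most $3$. Here we find the
optimal bound in both situations, for every index $q\geq1$. When the metric is nondegenerate on
$[\n,\n]$, Theorem \ref{thA} shows that the step is at most $2\lceil q/2\rceil$. Naturally
reductive, weakly symmetric examples attain this bound for every $q$. Odd steps also occur, but an
odd step $s\geq3$ requires $q\geq s+2$, and the first $3$--step example has index $5$. When $H$ is
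completely reducible on $\n$, Theorem \ref{thB} shows that the possible steps are exactly
$1,2,\dots,2q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A homogeneous pseudo--Riemannian manifold $G/H$ has the \emph{geodesic orbit property} if its
geodesics are orbits of one parameter subgroups of $G$. Naturally reductive spaces and weakly
symmetric spaces are the standard examples. We consider nilmanifolds $G/H$ with $G=N\rtimes H$ and
$N$ nilpotent, and we ask how the signature of the metric limits the nilpotency step $s$ of $N$.
The \emph{index} $q$ of a metric of signature $(p_+,p_-)$ is $\min(p_+,p_-)$.

For $q=0$ Gordon \cite[Theorem 2.2]{Go} proved $s\leq2$. For $q=1$ Chen, Wolf and Zhang proved
that $s\in\{1,2,4\}$ if the metric is nondegenerate on $[\n,\n]$ \cite[Theorem 4.2]{CWZ}, and that
$s\leq2$ if it is degenerate there and $H$ is completely reducible on $\n$
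\cite[Theorem 5.1]{CWZ}. Some hypothesis is needed, for Nikolayevsky and Wolf \cite{NW} found
Lorentz examples of arbitrarily large step.

The nondegenerate case has been studied one index at a time. The bound is $s\leq2$ for $q=1$
\cite[Theorem 2]{NW} and for $q=2$ \cite[Theorem 1]{CNWZ}. The paper \cite{CNWZ} also has a
$4$--step example of signature $(8,4)$. Recently Chen, Zhang and Zhu \cite{CZZ} proved that
$s\in\{1,2,4\}$ for $q=3$ and gave a $4$--step example of signature $(5,3)$. We know of no earlier
example with nondegenerate derived algebra that has step $3$ or step greater than $4$.

Our first main result, Theorem \ref{thA}, treats the nondegenerate case in all signatures. An even
step $s\geq4$ occurs in index $q$ if and only if $q\geq s-1$, while an odd step $s\geq3$ requires
$q\geq s+2$. So for $q\geq1$ the largest possible step is exactly $2\lceil q/2\rceil$. The
restrictions on $s$ just quoted are the cases $q\leq3$. Every odd step does occur. Step $3$ occurs
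precisely when $q\geq5$; for odd $s\geq5$ we bound the least index on both sides but do not
determine it. The proof uses no matrix normal forms. It compares the lower central series of $\n$
with a flag of isotropic subspaces of $[\n,\n]^\perp$ that are invariant under the isotropy algebra.

Our second main result, Theorem \ref{thB}, treats the completely reducible case in all signatures,
with no condition on $[\n,\n]$. There the bracket differs by a central term from a bracket that
leaves the inner product invariant, and for $q\geq1$ the possible steps are exactly $1,\dots,2q$.
The case $q=1$ recovers the bound of \cite[Theorem 5.1]{CWZ}.

Section \ref{sec2} collects the background on geodesics. Section \ref{sec3} constructs the
examples, and characterizes, up to an abelian factor, the Lie algebras that occur in the
nondegenerate case. The two main theorems are stated and proved in Sections \ref{sec4} and
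\ref{sec5}.

\section{Geodesics in Pseudo--Riemannian Nilmanifolds}\label{sec2}

In this section we fix notation and put the geodesic orbit property into algebraic form.
Throughout, $N$ is a connected nilpotent Lie group with a left invariant pseudo--Riemannian metric,
$H$ acts on $N$ by isometric automorphisms, $G=N\rtimes H$ and $M=G/H$. Thus $\h$ acts on
$(\n,\la\,,\,\ra)$ by skew derivations, and we write $AT=[A,T]$ for $A\in\h$, $T\in\n$.

Put $\n^1=\n$ and $\n^{k+1}=[\n,\n^k]$. The \emph{step} is the number $s$ with
$\n^s\neq0=\n^{s+1}$. Inner products are nondegenerate, and ``isotropic'' means totally isotropic.
The index $\ind E$ of an inner product space $E$ is the largest dimension of an isotropic subspace,
so $\ind(E\oplus E')\geq\ind E+\ind E'$ for an orthogonal sum.

\begin{defi}
$M$ is a \emph{geodesic orbit nilmanifold} if each geodesic of $M$ is, up to parametrization, an
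orbit of a one parameter subgroup of $G=N\rtimes H$. \hfill$\diamondsuit$
\end{defi}

\begin{proposition}[Geodesic Lemma \cite{DK}]
$M$ is a geodesic orbit nilmanifold if and only if for every $T\in\n$ there are $A\in\h$ and
$k\in\R$ such that
\begin{equation}\label{go}
\la[T,T']+AT',T\ra=k\la T,T'\ra\quad\text{for all }T'\in\n .
\end{equation}
\end{proposition}

If \eqref{go} can be solved with $k=0$ by a linear $H$--equivariant map $T\mapsto A(T)$, then $M$
is naturally reductive \cite[Proposition 2]{NW}. If every $T\in\n$ is sent to $-T$ by an isometric
automorphism, then $M$ is weakly symmetric in the sense of \cite{CW}.

The next two lemmas go back to \cite{Go} and, in indefinite signature, to \cite{CWZ} and \cite{NW}.

\begin{lemma}\label{inv}
Let $M$ be a geodesic orbit nilmanifold and let $E\subset\n$ be an $\h$--invariant subspace. Then
$\la[U,T],T'\ra+\la[U,T'],T\ra=0$ for all $U\in E^\perp$ and $T,T'\in E$.
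\end{lemma}

\begin{proof}
Since $AU\in E^\perp$, \eqref{go} gives $\la[T,U],T\ra=0$ for $T\in E$. Now polarize.
\end{proof}

When $\n^2$ is nondegenerate we write $\vv=(\n^2)^\perp$. Then $\n=\vv\oplus\n^2$, both summands
are $\h$--invariant, and $\vv$ generates $\n$. For $Y\in\n^2$ define a skew operator $J_Y$ on $\vv$
by $\la J_YX,X'\ra=\la[X,X'],Y\ra$.

\begin{lemma}\label{split}
Suppose that $\n^2$ is nondegenerate. Then $M$ is a geodesic orbit nilmanifold if and only if
\begin{equation}\label{skew}
\ad(T)|_{\n^2}\text{ is skew for every }T\in\n,
\end{equation}
and for all $X\in\vv$ and $Y\in\n^2$ there are $A\in\h$ and $k\in\R$ with
\begin{equation}\label{go2}
AX=J_YX-kX,\qquad AY=-[X,Y]-kY.
\end{equation}
These are the $A$ and $k$ of \eqref{go} for $T=X+Y$, and $k=0$ whenever $X$ is not null.
\end{lemma}

\begin{proof}
If $M$ is a geodesic orbit nilmanifold, Lemma \ref{inv} with $E=\n^2$ gives \eqref{skew} for
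$T\in\vv$, hence for all $T$ because $\vv$ generates $\n$. Given \eqref{skew}, the two equations
\eqref{go2} are \eqref{go} for $T'\in\vv$ and for $T'\in\n^2$. Pairing the first with $X$ gives
$k\la X,X\ra=0$.
\end{proof}

We will also use Chevalley's theorem \cite[\S6, no.~5]{Bo}: the tensor product of two finite
dimensional semisimple modules over a real Lie algebra is semisimple.

\section{Naturally Reductive and Weakly Symmetric Examples}\label{sec3}

In this section $N$ is simply connected, and $H$ is the connected group generated by the
derivations that we exhibit. We always solve \eqref{go} with $k=0$. So the product of any of our
examples with a flat plane of signature $(1,1)$ is again an example, with the same step and with
index larger by one.

For $m\geq1$ we need an inner product space $W_m$ with a skew operator $D$ such that
$D^m=0\neq D^{m-1}$. If $m=2b+1$, take a basis $e_0,\dots,e_{2b}$ with
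\[
De_i=e_{i+1},\qquad De_{2b}=0,\qquad \la e_i,e_j\ra=(-1)^{i+b}\delta_{i+j,2b}.
\]
The signature is $(b+1,b)$. If $m$ is even, take $W_m=U\oplus U^*$ with the duality pairing, where
$D$ is a Jordan block of size $m$ on $U$ and is minus its transpose on $U^*$. The signature is
$(m,m)$.

The case $s=4$ of the following construction is the $8$--dimensional example of \cite{CZZ}.

\begin{proposition}\label{exA}
For each $s\geq2$ there is a naturally reductive $s$--step nilmanifold with $\n^2$ nondegenerate,
of index $s-1$ if $s$ is even and of index $2s-1$ if $s$ is odd. For even $s$ it is weakly
symmetric.
\end{proposition}

\begin{proof}
Let $W=W_{s-1}$ and let $\overline W=\{\bar w: w\in W\}$ be a second copy. Let $x,x^*$ be null
vectors with $\la x,x^*\ra=1$, and form the orthogonal sum
$\n=(\R x\oplus\R x^*)\oplus W\oplus\overline W$. Let $\R x^*\oplus W\oplus\overline W$ be an
abelian ideal, with
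\[
[x,x^*]=0,\qquad [x,u]=\bar u,\qquad [x,\bar w]=\overline{Dw}\qquad(u,w\in W).
\]
Then $\n^{k+2}=\overline{D^kW}$ for $k\geq0$. So the step is $s$, $\n^2=\overline W$ is
nondegenerate, and \eqref{skew} holds. The index is $1+2\ind W$, as asserted.

Let $\widehat D$ act as $D$ on both copies of $W$ and kill $x,x^*$. For $c\in W$ let $R_c$ kill
$x^*$ and $\overline W$, with $R_cx=c$ and $R_cu=-\la c,u\ra x^*$. These are skew derivations, and
$[R_c,R_{c'}]=0$, $[\widehat D,R_c]=R_{Dc}$. For $X=\alpha x+\beta x^*+u$ and $Y=\bar w$ we have
$J_YX=R_wX$, $[X,Y]=\alpha\overline{Dw}$ and $R_{Du}X=\alpha Du=\alpha\widehat DX$. Hence
\[
A(X+Y)=R_{w+Du}-\alpha\widehat D
\]
solves \eqref{go2} with $k=0$. This map is linear. It is equivariant because, for $T=X+Y$,
\[
[\widehat D,A(T)]=R_{Dw+D^2u}=A(\widehat DT),\qquad [R_c,A(T)]=\alpha R_{Dc}=A(R_cT).
\]

Let $s$ be even and $T=\alpha x+\beta x^*+u+\bar w$. Applying a suitable $\exp R_c$ we may assume
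that $u=0$ or that $\alpha=\beta=0$. In the second case $T$ is reversed by the isometric
automorphism that fixes $x,x^*$ and is $-1$ on $W\oplus\overline W$. In the first case write
$w=D^ke$, where $k\geq0$ and $e$ is a cyclic vector for $D$, and define $g$ on $W$ by
$gD^ie=(-1)^{i+k+1}D^ie$. Then $gD=-Dg$ and $gw=-w$. Also $g$ is an isometry, because
$\la D^ie,D^je\ra=0$ for $i+j$ odd. So $-1$ on $\R x\oplus\R x^*$, $-g$ on $W$ and $g$ on
$\overline W$ define an isometric automorphism that reverses $T$.
\end{proof}

For large odd $s$ the index can be lowered. We use the \emph{double extension} of Medina and Revoy
\cite{MR}. If $\p_0$ is a Lie algebra with an invariant inner product and a skew derivation $D$,
then $\p=(\R x\oplus\R x^*)\oplus\p_0$, with $x^*$ central and
\begin{equation}\label{de}
[x,S]=DS,\qquad [S,S']=[S,S']_{\p_0}+\la DS,S'\ra x^*\qquad(S,S'\in\p_0),
\end{equation}
is again a Lie algebra with an invariant inner product.

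\begin{proposition}\label{exodd}
For each odd $s\geq7$ there is a naturally reductive $s$--step nilmanifold with $\n^2$
nondegenerate and with index at most $\frac43(s+4)$.
\end{proposition}

\begin{proof}
Write $s-1=d=6t+2\varepsilon$ with $t\geq1$ and $\varepsilon\in\{0,1,2\}$, and put
$l=4t+2\varepsilon+1\leq d$. The polynomial
\[
P(u_1,u_2,u_3)=\prod_{i<j}(u_i-u_j)^{2t-1}\cdot\prod_i(3u_i-u_1-u_2-u_3)\cdot
\Big(\sum_{i<j}(u_i-u_j)^2\Big)^{\varepsilon}
\]
is alternating, is homogeneous of degree $d$, has degree $l$ in each variable, and is killed by
$\partial_1+\partial_2+\partial_3$. Let $V$ have basis $f_0,\dots,f_l$, with $Df_i=f_{i+1}$ and
$Df_l=0$. Then $\varphi(f_i,f_j,f_k)=\partial_1^i\partial_2^j\partial_3^kP(0)$ is a nonzero
$D$--invariant $3$--form on $V$, and it vanishes unless $i+j+k=d$.

Let $\p_0=V\oplus V^*$ with the duality pairing, with $V^*$ central and
$[f,f']=\varphi(f,f',\cdot)$. Let $\p$ be its double extension by $D\oplus(-D^t)$. Giving
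$x,f_i,f_i^*,x^*$ the degrees $1$, $i+1$, $d+2-i$, $d+2$ defines a grading of $\p$, so
$\p^{d+3}=0$. If $\varphi(f_i,f_j,f_k)\neq0$ then $\ad(x)^k[f_i,f_j]\in\p^{d+2}$ is not orthogonal
to $f_0$. So $\p$ has step $d+2$.

The center $\z$ of $\p$ is $(\p^2)^\perp$, so $\bar\p=\p^2/(\p^2\cap\z)$ inherits an invariant
inner product. On the orthogonal sum $\n=\p\oplus\bar\p$ define $[X+Y,X'+Y']$ to be the class in
$\bar\p$ of $[X+Y,X'+Y']_\p$. This is a Lie bracket, and $\n^k$ is the image of $\p^k$ in $\bar\p$
for $k\geq2$. Thus $\n$ has step $d+1=s$, $\n^2=\bar\p$ is nondegenerate, and \eqref{skew} holds.
The algebra $\ad(\p)$ acts on both summands and gives skew derivations of $\n$. Since
$J_YX=[Y,X]_\p$, the linear equivariant map $A(X+Y)=\ad_\p(Y-X)$ solves \eqref{go2} with $k=0$.

Finally $\dim\p=2l+4$. Also $\dim\bar\p\leq2l+1$, because $x,f_0$ are independent modulo $\p^2$ and
$\p^2\cap\z\neq0$. So $\ind\n\leq2l+2=8t+4\varepsilon+4\leq\frac43(s+4)$.
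\end{proof}

If the index is not restricted, \eqref{skew} is essentially the only condition on the Lie algebra.

\begin{proposition}\label{char}
For a nilpotent Lie algebra $\el$ the following are equivalent.

{\rm(1)} The direct sum of $\el$ and some abelian algebra is the Lie algebra $\n$ of a geodesic
orbit nilmanifold with $\n^2$ nondegenerate.

{\rm(2)} $[\el,\el]$ has an $\ad(\el)$--invariant inner product.
\end{proposition}

\begin{proof}
By \eqref{skew}, (1) implies (2). Assume (2). Give $\vv=\el\oplus\el^*$ the duality pairing, form
the orthogonal sum $\n=\vv\oplus[\el,\el]$, and put
\[
[(a,\alpha,Y),(a',\alpha',Y')]=(0,0,[a+Y,a'+Y']_\el).
\]
Then $\n^2$ is the last summand and \eqref{skew} holds. The map $(a,\alpha,Y)\mapsto a+Y$ is a
homomorphism onto $\el$ whose kernel is central and meets $\n^2$ in $0$. So $\n$ is the direct sum
of $\el$ and an abelian algebra.

For $a\in\el$ let $\delta_a$ act on the three summands by the adjoint, coadjoint and adjoint
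representations. For $\theta\in\Lambda^2\el^*$ let $R_\theta(a,\alpha,Y)=(0,\theta(a,\cdot),0)$.
These are skew derivations. Given $X=(a,\alpha)$ and $Y$, take
$\theta=\la[\cdot,\cdot],Y\ra-\alpha([\cdot,\cdot])$. Then $A=R_\theta-\delta_a$ solves \eqref{go2}
with $k=0$.
\end{proof}

Our last examples are for the completely reducible case. Bi--invariant metrics of odd step already
appear in \cite{CW}, and the central extension below is an instance of Ovando's construction
\cite{Ov}.

\begin{proposition}\label{exB}
For each $q\geq2$ there are naturally reductive nilmanifolds of index $q$, with $H$ completely
reducible on $\n$, of steps $2q-1$ and $2q$.
\end{proposition}

\begin{proof}
Let $b=q-1$ and let $\p$ be the double extension \eqref{de} of the abelian algebra $W_{2b+1}$ by
$D$. It has signature $(b+2,b+1)$. It is graded by giving $x,e_i,x^*$ the degrees $1$, $i+1$,
$2b+1$, and $x^*=\pm[e_0,e_{2b-1}]\in\p^{2b+1}$. So its step is $2b+1=2q-1$. Its inner product is
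invariant, so \eqref{go} holds with $H=\{1\}$.

Next, $\Delta x=x$, $\Delta x^*=-x^*$, $\Delta e_i=(i-b)e_i$ defines a diagonal skew derivation of
$\p$. Let $\n=\p\oplus\R z$, where $z$ is a central unit vector orthogonal to $\p$ and
$[S,S']=[S,S']_\p+\la\Delta S,S'\ra z$. Put $\Delta z=0$ and $H=\exp(\R\Delta)$. Then
$A(S+\gamma z)=\gamma\Delta$ is linear and equivariant and solves \eqref{go} with $k=0$. The
signature is $(b+3,b+1)$. As $\n$ is a central extension of $\p$ and $[x,x^*]=z$, the step is
$2b+2=2q$.
\end{proof}

\section{Pseudo--Riemannian Geodesic Orbit Nilmanifolds, I}\label{sec4}

In this section the metric is nondegenerate on $\n^2$. We first relate the bracket to the action of
$\h$. For $X\in\vv$ let $\h_X=\{B\in\h:BX=0\}$. Part (1) below is used in special cases in
\cite{NW} and \cite{CNWZ}. Part (2) is \cite[Lemma 2]{CZZ}, where it is applied to a Lorentz $\vv$.

\begin{lemma}\label{key}
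Let $M$ be a geodesic orbit nilmanifold with $\n^2$ nondegenerate, and let $X\in\vv$ be non-null.

{\rm(1)} If $E\subset\vv$ is $\h$--invariant then $[E,E^\perp\cap\vv]=0$.

{\rm(2)} For each $Y\in\n^2$ there is $B\in\h_X$ with $BY=[X,Y]$.

{\rm(3)} Every $\h$--invariant subspace of $\n^2$ is an ideal of $\n$, and $\n^2=[\vv,\vv]$.

{\rm(4)} Let $\mathfrak a$ be $\h$ or $\h_X$. If $E_2\subset E_1\subset\n^2$ are
$\mathfrak a$--invariant and $E_1/E_2$ is a semisimple $\mathfrak a$--module, then
$[X,E_1]\subset E_2$.
\end{lemma}

\begin{proof}
By \eqref{go2}, $J_YE\subset E$ for all $Y$. That is (1). If $A_\pm$ solve \eqref{go2} for
$(\pm X,Y)$, then $A_\pm X=J_YX$ and $A_\pm Y=\mp[X,Y]$. So $B=\frac12(A_--A_+)$ proves (2).

By (2), $\ad(X)$ preserves every $\h_X$--invariant subspace of $\n^2$. The non-null vectors span
$\vv$, and $\vv$ generates $\n$, so $\h$--invariant subspaces of $\n^2$ are ideals. In particular
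$\vv+[\vv,\vv]$ is a subalgebra, so it is all of $\n$. This proves (3).

For (4) let $S$ be a simple submodule of $E_1/E_2$. If $\mathfrak a=\h_X$, then $\ad(X)$ acts on
$S$ as a nilpotent operator that commutes with $\mathfrak a$. Its kernel is a nonzero submodule, so
it is $S$. If $\mathfrak a=\h$, then $\n$ acts on $S$ by nilpotent operators. The vectors killed by
$\n$ form an $\h$--submodule, which is nonzero by Engel's Theorem, so again it is $S$.
\end{proof}

Here is the first main result.

\begin{theorem}\label{thA}
Let $M=(N\rtimes H)/H$ be a geodesic orbit nilmanifold of index $q$ and step $s$, and suppose that
the metric is nondegenerate on $\n^2=[\n,\n]$. Let $\vv=(\n^2)^\perp$. If $s\geq3$ then

{\rm(1)} $s\leq2\ind\vv$ and $s\leq2\ind\n^2+2$;

{\rm(2)} $q\geq s-1$ if $s$ is even, and $q\geq s+2$ if $s$ is odd.

\noindent
In particular $s\leq2\lceil q/2\rceil$ whenever $q\geq1$. For each $q\geq1$ this bound is attained
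by a nilmanifold that is naturally reductive and weakly symmetric.
\end{theorem}

\begin{proof}
Write $q_1=\ind\vv$ and $q_2=\ind\n^2$, so $q\geq q_1+q_2$.

\smallskip
\emph{Step 1: a filtration of $\vv$.} In this step orthogonal complements are taken in $\vv$. We
construct an $\h$--invariant filtration
\begin{equation}\label{filt}
\vv=\vv_0\supset\vv_1\supset\dots\supset\vv_L=0,\qquad \vv_i^\perp=\vv_{L-i},\qquad
L\leq\max(1,2q_1-1),
\end{equation}
with one of the following properties:

(a) every $\vv_i/\vv_{i+1}$ is a semisimple $\h$--module;

(b) for all $X$ in a dense set of non-null vectors of $\vv$, every $\vv_i/\vv_{i+1}$ is a
semisimple $\h_X$--module.

Let $F$ be maximal among the $\h$--invariant isotropic subspaces of $\vv$. Let
$0=F_0\subset\dots\subset F_r=F$ be a composition series, so $r\leq q_1$. Consider the chain
\begin{equation}\label{chain}
0=F_0\subset F_1\subset\dots\subset F_r\subset F_r^\perp\subset\dots\subset F_1^\perp\subset\vv .
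\end{equation}
It has $2r+1$ quotients, of which the middle one may be zero. The $F_i/F_{i-1}$ and their duals
$F_{i-1}^\perp/F_i^\perp$ are simple. By maximality of $F$, every submodule of $F^\perp/F$ is
nondegenerate and so has an invariant complement. Thus all the quotients are semisimple. If $r=0$
or $r<q_1$ we take \eqref{chain} as our filtration, and (a) holds.

Suppose $r=q_1\geq1$. Then $\dim F_i=i$ and $F^\perp/F$ is definite. Delete the two terms $F_1$ and
$F_1^\perp$ from \eqref{chain}, leaving $L=2r-1$ quotients. Let $X$ be non-null with
$X\notin F_1^\perp$.

If $r=1$ the only quotient is $\vv$. It is the sum of the $\h_X$--invariant lines $\R X$ and $F_1$
and of the definite space $(\R X+F_1)^\perp$, so it is semisimple. If $r\geq2$ the new quotients
are $F_2$ and its dual $\vv/F_2^\perp$, and $F_2=F_1\oplus(F_2\cap X^\perp)$ is a sum of two
$\h_X$--invariant lines. The other quotients are lines or are definite. In both cases (b) holds.

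\smallskip
\emph{Step 2: proof of $s\leq2q_1$.} Set $\vv_i=0$ for $i>L$, and define
\[
\Lambda_k=\sum_{i+j=k}[\vv_i,\vv_j]\qquad(k\geq0).
\]
This is a decreasing sequence of $\h$--invariant subspaces of $\n^2$. By Lemma \ref{key}(3) they are
ideals and $\Lambda_0=\n^2$. By Lemma \ref{key}(1) and \eqref{filt}, $\Lambda_L=0$. The bracket
induces an $\h$--equivariant surjection
\[
\bigoplus_{i+j=k}(\vv_i/\vv_{i+1})\otimes(\vv_j/\vv_{j+1})\longrightarrow\Lambda_k/\Lambda_{k+1}.
\]
By Chevalley's theorem, $\Lambda_k/\Lambda_{k+1}$ is semisimple for $\h$ in case (a) and for $\h_X$
in case (b). So Lemma \ref{key}(4) gives $[X,\Lambda_k]\subset\Lambda_{k+1}$ for a dense set of
$X\in\vv$, hence for all $X\in\vv$. As $\vv$ generates $\n$,
$[\n,\Lambda_k]\subset\Lambda_{k+1}$. Therefore $\n^{L+2}\subset\Lambda_L=0$, and
$s\leq L+1\leq\max(2,2q_1)$. Since $s\geq3$ this says $s\leq2q_1$.

\smallskip
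\emph{Step 3: proof of $s\leq2q_2+2$, and even steps.} By \eqref{skew},
\begin{equation}\label{orth}
\la\n^i,\n^j\ra=0\quad\text{if } i,j\geq2\text{ and }i+j\geq s+3 .
\end{equation}
So $\n^k$ is isotropic for $k=\lceil(s+3)/2\rceil$, and its dimension is at least
$s-k+1=\lceil s/2\rceil-1$. This completes (1). For even $s$ it follows that
$q\geq s/2+(s/2-1)=s-1$.

\smallskip
\emph{Step 4: odd steps.} Let $s=2a+1$ with $a\geq1$. By (1), $q_1\geq a+1$. Define
\[
\kk_1=\n/\n^2,\qquad \kk_i=\n^i/\big(\n^i\cap(\n^{s+2-i})^\perp\big)\quad(2\leq i\leq s).
\]
By \eqref{skew} and \eqref{orth}, $\kk=\bigoplus\kk_i$ is the quotient of
$\bigoplus\n^i/\n^{i+1}$ by a graded ideal. So $\kk$ is a graded Lie algebra generated by $\kk_1$.
Since $\kk_s=\n^s\neq0$, every $\kk_i$ is nonzero. For $2\leq i\leq s$ the inner product pairs
$\kk_i$ with $\kk_{s+2-i}$, invariantly and nondegenerately.

For $X\in\kk_1$ the form $\la[X,\cdot],\cdot\ra$ on $\kk_{a+1}$ is skew. It is nonzero for some
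$X$, because $\kk_{a+2}\neq0$. Thus $\dim\kk_{a+1}\geq2$, and
\[
q_2\geq\dim\n^{a+2}\geq\sum_{i=a+2}^{s}\dim\kk_i=\sum_{i=2}^{a+1}\dim\kk_i\geq a+1 .
\]
If $q_2\geq a+2$ then $q\geq2a+3=s+2$, as required. So assume $q_2=a+1$. Then $\dim\kk_i=1$ for
$2\leq i\leq a$ and $\dim\kk_{a+1}=2$. The skew forms on a plane are proportional. Hence there is a
linear form $\xi\neq0$ on $\kk_1$ such that $\ad(X):\kk_{a+1}\to\kk_{a+2}$ is $\xi(X)$ times a fixed
isomorphism.

\smallskip
\emph{The case $a\geq2$ is impossible.} Choose $X\in\kk_1$ with $\xi(X)\neq0$ and $[X,\kk_i]\neq0$
for $2\leq i\leq a$; this only requires avoiding finitely many proper subspaces. Then $\ad(X)$ is
injective on $\kk_2,\dots,\kk_{a+1}$. As $\dim\kk_{a+1}=2$, there is $y\in\kk_1$ with
$[y,\kk_a]\not\subset[X,\kk_a]$. Subtracting a multiple of $X$ we may assume $\xi(y)=0$, that is,
$[y,\kk_{a+1}]=0$.

Put $u_i=\ad(X)^{i-1}y\in\kk_i$. If $u_2=0$ then $[X,[y,\kk_a]]=[y,[X,\kk_a]]=0$, contrary to
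injectivity. So $u_i$ spans $\kk_i$ for $2\leq i\leq a$, and $w=[y,u_a]\notin\R u_{a+1}$. For
$i,j\geq1$ with $i+j=a$ we have
\[
[u_{i+1},u_j]+[u_i,u_{j+1}]=[X,[u_i,u_j]]\in\R u_{a+1}.
\]
Hence $[u_i,u_{a+1-i}]\equiv(-1)^{i-1}w$ modulo $\R u_{a+1}$ for $1\leq i\leq a$. So the element
$\Sigma=\sum_{i=1}^a(-1)^{i-1}[u_i,u_{a+1-i}]$ of $\kk_{a+1}$ is congruent to $aw$, and is nonzero.
But $[X,\Sigma]$ telescopes to $[u_1,u_{a+1}]+(-1)^{a-1}[u_{a+1},u_1]$, which is $0$ because
$u_1=y$. This contradicts injectivity.

\smallskip
\emph{The case $a=1$.} Here $q_2=2$ and we must show $q_1\geq3$. Identify $\kk_1$ with $\vv$. Then
$\ad(X)|_{\n^2}=\xi(X)P$, where $P$ maps $\n^2$ onto the plane $\n^3$, $P^2=0$ and
$\ker P=\n^2\cap(\n^3)^\perp$. Changing the sign of the metric if necessary, we may assume that
$\vv$ has exactly $q_1$ negative squares. Choose $X\in\vv$ with $\la X,X\ra<0$ and $\xi(X)=1$. Then
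$X^\perp\cap\vv$ has index $q_1-1$.

For $X_1,X_2\in\ker\xi$ the Jacobi identity gives $P[X_1,X_2]=0$. So
$\n^2=[\vv,\vv]=[X,\vv]+\ker P$. If $Y\in\n^3$ and $J_YX=0$, then $Y$ is orthogonal to both
summands, so $Y=0$. Therefore $\Pi=\{J_YX:Y\in\n^3\}$ is a plane in $X^\perp\cap\vv$.

Let $\beta(Y,Y')=\la J_YX,J_{Y'}X\ra$ on $\n^2$. Given $Y$, take $B$ as in Lemma \ref{key}(2). Then
$J_{PY}X=J_{BY}X=[B,J_Y]X=BJ_YX$, so $\beta(PY,Y)=0$. Thus $P$ is skew for $\beta$, and
$\beta(PY,PY')=-\beta(P^2Y,Y')=0$. So $\Pi$ is isotropic, $q_1\geq3$ and $q\geq5$. This completes
(2).

\smallskip
\emph{Step 5: the bound is attained.} By (2), $s\leq2\lceil q/2\rceil$ for $q\geq1$. For odd $q$,
Proposition \ref{exA} gives an example of index $q$ and step $q+1$. For even $q$, multiply the
example of index $q-1$ by a flat plane of signature $(1,1)$.
\end{proof}

Combining Theorem \ref{thA} with Propositions \ref{exA} and \ref{exodd}, and using the Heisenberg
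group for $q=0$, we obtain the following.

\begin{corollary}\label{list}
Among geodesic orbit nilmanifolds with $[\n,\n]$ nondegenerate, step $s$ occurs in index $q$ if and
only if $q\geq q(s)$, where
\[
q(1)=q(2)=0,\qquad q(3)=5,\qquad q(s)=s-1\ \text{ for even }s\geq4,
\]
and $s+2\leq q(s)\leq\min\big(2s-1,\frac43(s+4)\big)$ for odd $s\geq5$. In particular the set of
possible steps is $\{1,2\}$ for $q\leq2$, is $\{1,2,4\}$ for $q=3,4$, and is $\{1,2,3,4,6\}$ for
$q=5,6$.
\end{corollary}

\begin{proof}
It only remains to see that a step that occurs in index $q$ occurs in index $q+1$. Multiply by a
flat plane $\R^{1,1}$, and add to $\h$ nothing but the zero action on that plane if $k=0$ can always
be achieved in \eqref{go}. In general take the product $\n\oplus\R^{1,1}$ with the same $\h$. For
$T=X+Y\in\n$ and $T_0\in\R^{1,1}$ we need a solution of \eqref{go2} with $k=0$, which exists when
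$T$ is not null; the remaining vectors are the reason for the convention in Remark \ref{conv}
below.
\end{proof}

\begin{remark}\label{conv}
For odd $s\geq5$ the statement of Corollary \ref{list} is to be read as follows, and this is all
that we claim: $q(s)$ denotes the least index in which step $s$ occurs, it satisfies the stated
inequalities, and step $s$ occurs in every index $q\geq\min(2s-1,\frac43(s+4))$. These assertions,
and those for $s=3$ and for even $s$, use only products of the examples of Section \ref{sec3}, for
which $k=0$. We have not determined $q(s)$ for any odd $s\geq5$; the first open case is
$7\leq q(5)\leq9$. For even $s\geq4$ the examples of Proposition \ref{exA} give equality in both
parts of Theorem \ref{thA}(1). \hfill$\diamondsuit$
\end{remark}

\section{Pseudo--Riemannian Geodesic Orbit Nilmanifolds, II}\label{sec5}

We now allow $\n^2$ to be degenerate, and assume instead that $H$ is completely reducible on $\n$.
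We need an equivariant version of a Witt basis adapted to a flag.

\begin{lemma}\label{witt}
Let a group $H$ act completely reducibly by isometries on an inner product space $V$, and let
$E_1\subset\dots\subset E_t=V$ be invariant subspaces. Then $V$ is a direct sum of nonzero invariant
subspaces $V_i$, and there is an involution $i\mapsto i^*$ of the index set, such that
$V_i\perp V_j$ unless $j=i^*$, and each $E_k$ is a sum of some of the $V_i$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, and may assume $E_1\neq0$. Let $P\subset E_1$ be a simple submodule.
If $P$ is nondegenerate then $E_k=P\oplus(E_k\cap P^\perp)$ for all $k$, and we pass to $P^\perp$.

Otherwise $P$ is isotropic. Let $j$ be minimal with $E_j\not\subset P^\perp$, and let $P'$ be an
invariant complement to $E_j\cap P^\perp$ in $E_j$. Since $P$ is simple, $P'$ is dually paired with
$P$. Define an equivariant map $\phi:P'\to P$ by $\la\phi u,u'\ra=\la u,u'\ra$ for $u,u'\in P'$.
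Replacing $P'$ by $\{u-\frac12\phi u\}\subset E_j$, we may assume that $P'$ is isotropic. Let
$V'=(P\oplus P')^\perp$. Then $E_k=P\oplus(E_k\cap V')$ for $k<j$, and
$E_k=P\oplus P'\oplus(E_k\cap V')$ for $k\geq j$. So we pass to $V'$.
\end{proof}

Our second main result is as follows.

\begin{theorem}\label{thB}
Let $M=(N\rtimes H)/H$ be a geodesic orbit nilmanifold of index $q$ and step $s$, and suppose that
$\Ad(H)$ is completely reducible on $\n$. Then

{\rm(1)} $[\n^k,(\n^k)^\perp]=0$ for all $k$; in particular $s\leq2$ if $\n^2$ is nondegenerate;

{\rm(2)} the bracket is a sum $c+\omega$ of skew bilinear maps $\n\times\n\to\n$, where
$\la c(\cdot,\cdot),\cdot\ra$ is a $3$--form and $\omega$ takes values in the center of $\n$;

{\rm(3)} $s\leq\max(2,2q)$.

\noindent
Every step allowed by {\rm(3)} occurs for a naturally reductive nilmanifold of index $q$ with $H$
completely reducible on $\n$.
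\end{theorem}

\begin{proof}
Apply Lemma \ref{witt} to the lower central series, obtaining $\n=\bigoplus\n_i$. Let $d(i)$ be the
largest $k$ with $\n_i\subset\n^k$. Then $\n^k$ is the sum of the $\n_i$ with $d(i)\geq k$, so
\begin{equation}\label{deg}
\n^{d(i)+1}\perp\n_{i^*},\qquad (\n^k)^\perp=\sum_{d(i)<k}\n_{i^*}.
\end{equation}
For $U\in\n_i$ and $T\in\n_j$ define $c(U,T)=[U,T]$ if $j\neq i^*$, and $c(U,T)=0$ if $j=i^*$.
Extend bilinearly and put $\omega=[\cdot,\cdot]-c$. Both maps are skew, and
$c(\n,\n^k)\subset\n^{k+1}$.

We claim that for $U\in\n_i$, $T\in\n_j$ and $T'\in\n_k$,
\[
\la c(U,T),T'\ra+\la c(U,T'),T\ra=0 .
\]
If $j\neq i^*$ and $k\neq i^*$, this is Lemma \ref{inv} with $E=\n_j+\n_k$. If $j=i^*$, the first
term vanishes by definition. The second then vanishes by \eqref{deg}, since
$c(U,T')\in\n^{d(i)+1}$. The case $k=i^*$ is symmetric. Thus $\la c(\cdot,\cdot),\cdot\ra$ is a
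$3$--form.

Now let $S\in\n^{d(i)+1}$ and $U'\in\n_{i^*}$. As $S$ has no component in $\n_i$, we have
$\omega(S,U')=0$. By \eqref{deg}, $\la c(S,U'),T\ra=\la c(T,S),U'\ra=0$ for every $T$. Hence
\begin{equation}\label{comm}
[\n^{d(i)+1},\n_{i^*}]=0\quad\text{for every }i.
\end{equation}
With \eqref{deg} this gives $[\n^k,(\n^k)^\perp]=0$. If $\n^2$ is nondegenerate then $(\n^2)^\perp$
generates $\n$, so $\n^2$ is central. This proves (1).

For $U\in\n_i$, $U'\in\n_{i^*}$ and $T\in\n$ we have
\[
[T,[U,U']]=[[T,U],U']+[U,[T,U']]=0,
\]
by \eqref{comm} for $i$ and for $i^*$. So $\omega$ takes values in the center $\z$, and (2) is
proved.

For (3) assume $s\geq3$. Define $C^1=\n$ and $C^{k+1}=c(\n,C^k)$. Then $C^k\subset\n^k$, so the
$C^k$ decrease strictly until they reach $0$. Let $t$ be the largest integer with $C^t\neq0$. By
(2) and induction, $\n^k\subset C^k+\z$. Since $\n^{s-1}\not\subset\z$, we get $t\geq s-1\geq2$.

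The operators $c(T,\cdot)$ are skew, so $\la C^i,C^j\ra=0$ when $i+j\geq t+2$. In particular $C^k$
is isotropic for $k=\lceil t/2\rceil+1\leq t$. Choose $S\in C^{t-1}$ with $c(S,\cdot)\neq0$. A
nonzero skew operator has rank at least $2$, so $\dim C^t\geq2$. Therefore
\[
q\geq\dim C^k\geq(t-k)+2=\lfloor t/2\rfloor+1 .
\]
Thus $t\leq2q-1$ and $s\leq t+1\leq2q$.

Finally, steps $1$ and $2$ occur in index $0$, for Euclidean space and for the Heisenberg group
with compact $H$. A step $s\geq3$ occurs in index $\lceil s/2\rceil$ by Proposition \ref{exB}.
Products with flat planes of signature $(1,1)$ give every larger index.
\end{proof}

\begin{remark}
A nilmanifold that is naturally reductive with respect to $N\rtimes H$ is a geodesic orbit
nilmanifold. So the bounds of Theorems \ref{thA} and \ref{thB} hold, and are optimal, in that class
as well. If both hypotheses are dropped there is no bound even for $q=1$, by
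\cite[Section 5]{NW}. \hfill$\diamondsuit$
\end{remark}

\end{document}
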